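\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gQ}{\mathfrak{Q}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sR}{{}^{*}\!R}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Deg}{\mathrm{Deg}}

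\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{hypo}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Deformation rings of simple modules]
{The inverse problem for deformation rings of simple modules of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every complete Noetherian local ring with finite residue field is the universal
deformation ring of an absolutely irreducible representation of a profinite group.
For finite groups we find an obstruction which disappears when $p$ is inverted.
Let $p\ge 11$, and let $E$ be a finite extension of $\Q_p$ contained in
$\Q_p(\bmu_{p^\infty})$. We show that the orders of $E$ which are quotients of
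deformation rings of absolutely simple modules of finite groups are finite in
number if and only if $[E:\Q_p]$ is odd. The main step is a bound on congruences
between Galois conjugate characters which is independent of the group and of the
degree. It uses the classification of finite simple groups. We also realize the
rings $\Z_p[X]/(X^2-p^rX)$ by simple modules of alternating groups, which answers
a question of Dorobisz for $p\ge5$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $k$ be a subfield of $\overline{\F}_p$, let $W$ be its ring of Witt vectors,
and let $K=W[1/p]$. Suppose $G$ is a finite group and $V$ is an absolutely simple
$kG$-module. Then $V$ has a universal deformation ring $R(G,V)$ in the sense of
Mazur \cite{Ma}. We study the following case of the inverse problem of Bleher,
Chinburg and de Smit \cite{BCdS}.

\begin{question}
\label{q:inverse}
Which $W$-algebras are isomorphic to $R(G,V)$, or to a quotient of $R(G,V)$, for
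some finite group $G$ and some absolutely simple $kG$-module $V$?
\end{question}

When $k$ is finite, all finite local rings with residue field $k$ occur
\cite{Do1,EM}, so the question is one about characteristic $0$. The quotients of
$R(G,V)$ which are domains of characteristic $0$ are the rings $W[\chi]$ generated
by the values of the ordinary characters $\chi$ lifting $V$. If
$k=\overline{\F}_p$, each of these is an order in a subfield of
$K(\bmu_{p^\infty})$. For a finite extension $E$ of $K$, with ring of integers
$\cO_E$, let $\gQ(E)$ be the set of $W$-orders of $E$ which are quotients of some
$R(G,V)$. Neither $G$ nor the dimension of $V$ is restricted in this definition.
Our main result is that the size of $\gQ(E)$ is decided by the parity of $[E:K]$.

\begin{thm}
\label{thm:main1}
There is an absolute constant $c_0$ with the following property. Suppose $p\ge11$
and $b\ge1$, and let $E\subset K(\bmu_{p^b})$ be an extension of $K$ of degree $N$.
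\begin{enumerate}
\item[(i)] If $N$ is odd, then $\gQ(E)$ is not empty, and each of its members contains
$$p^{(4b+c_0)(N-1)}\,\cO_E.$$
\item[(ii)] If $N$ is even, then for every $n$ some member of $\gQ(E)$ does not
contain $p^n\cO_E$.
\end{enumerate}
Thus for finite $k$, the set $\gQ(E)$ is finite if and only if $N$ is odd.
\end{thm}

For example, if $E$ is the cubic subfield of $\Q_{13}(\bmu_{13})$ and $n$ is large,
then $\Z_{13}+13^n\cO_E$ is not the deformation ring of any absolutely simple
module of a finite group. Part (i) comes from the following result on characters.

\begin{thm}
\label{thm:main2}
Suppose $p\ge11$ and $k=\overline{\F}_p$, and let $\zeta$ be a root of unity of
order $p^b>1$. Let $\chi$ be a character of a finite group which is irreducible
modulo $p$ and has values in $K(\zeta+\zeta^{-1})$. If $\sigma\in\Gal(K(\zeta)/K)$
has odd order, then
$$\chi^\sigma\equiv\chi \bmod p^{4b+c_0}\quad\Longrightarrow\quad\chi^\sigma=\chi .$$
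\end{thm}

For $\sigma$ of order $2$ no such bound exists. The simplest examples come from
alternating groups, where we can compute the whole deformation ring.

\begin{thm}
\label{thm:main3}
Suppose $p\ge5$ and $n=p^m$ with $m\ge1$. The alternating group $A_n$ has an
absolutely simple module $V$ over $k$ with
$$R(A_n,V)\cong W[t]/\bigl(t^2-(-1)^{(n-1)/2}p^m\bigr).$$
For $m=2r$ this ring is isomorphic to $W[X]/(X^2-p^rX)$.
\end{thm}

The inverse problem grew out of Flach's question whether deformation rings are
complete intersections. In \cite{BCdS} the rings $W[[t]]/(p^nt,t^2)$ were
realized by absolutely simple modules of finite groups. For profinite groups and
finite $k$, the problem was then solved by Dorobisz \cite{Do1} and by Eardley and
Manoharmayum \cite{EM}: every ring occurs. For finite groups, Dorobisz \cite{Do2}
proved that the generic fiber is \'etale. He asked which reduced rings of dimension
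one are deformation rings or quotients of them, and he proposed
$W[X]/(X^2-p^rX)$ as a test case. Lara \cite{La} obtained this ring as a quotient
when $r=1$ and $\F_{p^2}\subset k$, using a module which is not simple. The bound
on congruences used in \cite{Do2} goes back to Maranda and depends on the order of
the group. Orders generated by character values have also been studied by B\"achle
and Sambale \cite{BS}, without an assumption on reductions modulo $p$. On the
arithmetic side, Iorga \cite{Io} has realized many rings as unramified Galois
deformation rings. Theorem \ref{thm:main1} and the Fontaine--Mazur conjecture put
a limit on such results; see Corollary \ref{cor:galois}.

We do not obtain a complete answer to Question \ref{q:inverse}. We do not list the
members of $\gQ(E)$, and in Theorem \ref{thm:main1}(ii) the orders are only shown to
be quotients of deformation rings. Theorems \ref{thm:main1} and \ref{thm:main2}
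say nothing about $p\le7$ or about modules which are not simple.

The paper is organized in the following way.

In \S\ref{s:rings} we fix notation and prove two lemmas on congruences.

In \S\ref{s:reduction} we deduce Theorem \ref{thm:main2} from a statement about
quasi-simple groups, Theorem \ref{thm:qs}. Clifford theory writes a primitive
representation as a tensor product. The difficulty is that a congruence between
tensor products need not pass to the factors, and a small loss at each step would
destroy the uniformity of the bound. We show that there is no loss on a subgroup
which retains all the relevant composition factors.

In \S\ref{s:qs} we prove Theorem \ref{thm:qs}. The main case is that of classical
groups of unbounded rank. There we recover the parameters of a character from a
congruence by means of logarithmic derivatives of Schur functions modulo $p$.

In \S\ref{s:inverse} we construct the examples for fields of even degree and prove
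Theorem \ref{thm:main1}. Theorem \ref{thm:main3} is proved in \S\ref{s:examples}.
A lemma on permutation groups is deferred to an appendix.

\section{Deformation rings and congruences}
\label{s:rings}

Let $\bar\rho:G\to\GL_d(k)$ afford the absolutely simple module $V$. Two lifts of
$\bar\rho$ to a complete Noetherian local $W$-algebra with residue field $k$ are
\emph{strictly equivalent} if they are conjugate by a matrix which reduces to $1$.
The ring $R(G,V)$ represents the functor of strict equivalence classes of lifts.
Its tangent space is $\Ext^1_G(V,V)$, and it is topologically generated over $W$ by
the traces of the universal lift \cite[\S\S1.2, 1.8]{Ma}. Its formation commutes
with extension of $k$ \cite[Theorem 2.2]{BCdS}.

Until the end of \S\ref{s:qs} we take $k=\overline{\F}_p$ and $p\ge11$. Let $\cO$ be
the ring of integers of an algebraic closure $\overline K$, with maximal ideal
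$\gm$ and valuation $v$, where $v(p)=1$. An element $\sigma$ of
$\Gal(\overline K/K)$ is trivial on $\cO/\gm$, and it acts on $\bmu_{p^\infty}$ by
$\xi\mapsto\xi^{a(\sigma)}$ with $a(\sigma)\in\Z_p^\times$. We call $\sigma$
\emph{odd} if $a(\sigma)$ has odd order modulo $p$. The orbits of an odd $\sigma$
on the characters of any finite group have odd length. We put
$$\Delta_b=\{\tau\in\Gal(\overline K/K)\;:\;a(\tau)\equiv\pm1\bmod p^b\}.$$

Suppose $\rho$ and $\rho'$ are homomorphisms from $G$ to $\GL_d(\cO)$, or from $G$ to
$\PGL_d(\cO)$, and that $\ga$ is either $0$ or $p^c\cO$ with $c\ge1$. We write
$$\rho\sim_{\ga}\rho'$$
if there is a matrix $T\equiv1\bmod\gm$ such that $T\rho T^{-1}$ and $\rho'$ agree in
$\GL_d(\cO/\ga)$, respectively in $\PGL_d(\cO/\ga)$. We write $\rho^\sigma$ for the
result of applying $\sigma$ to the entries of $\rho$. The relation
$\rho^\sigma\sim_\ga\rho$ does not depend on the basis of $\cO^d$. For linear
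representations with the same irreducible reduction, $\rho\sim_\ga\rho'$ holds if
and only if the characters are congruent modulo $\ga$, because $R(G,V)$ is
generated by traces.

\begin{lemma}
\label{lem:basic}
Let $H$ be a subgroup of $G$.
\begin{enumerate}
\item Suppose $p\nmid[G:H]$ and that $\rho,\rho':G\to\GL_d(\cO)$ have the same
reduction. If $\rho|_H\sim_\ga\rho'|_H$, then $\rho\sim_\ga\rho'$.
\item If $\chi=\Ind_H^G\psi$ is irreducible modulo $p$, then $W[\chi]=W[\psi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), replace $T$ by the average of $\rho'(g)T\rho(g)^{-1}$ over representatives
$g$ of $G/H$. For (2), let $V$ and $U$ be the reductions of $\chi$ and $\psi$.
Induction gives a homomorphism $R(G,V)\to R(H,U)$. The map
$\Ext^1_H(U,U)\to\Ext^1_G(V,V)=\Ext^1_H(U,V)$ on tangent spaces is injective, since
$U$ is a direct summand of $V|_H$. So the homomorphism is surjective, and the two
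rings have the same image in $\cO$.
\end{proof}

Let $K_l=K(\bmu_{p^l})$, and for $l\ge1$ let $K_l^0$ be the kernel of the trace from
$K_l$ to $K_{l-1}$. An integer combination of roots of unity of exact order $p^l$
lies in $K_l^0$ if its coefficients add up to $0$. We have
\begin{equation}
\label{eq:decomp}
K_b=K\oplus K_1^0\oplus\cdots\oplus K_b^0 .
\end{equation}
The projections are differences of normalized traces, so they lower valuations by
at most $b$.

\begin{lemma}
\label{lem:eigen}
Let $n:\bmu_{p^\infty}\to\Z$ have finite support, and suppose $n(\xi^i)=n(\xi)$
whenever $i\equiv1\bmod p^b$. Put $f=\prod_\xi(1-\xi X)^{n(\xi)}\in\cO[[X]]$. If
$\sigma f\equiv f\bmod p^c$ with $c>2b$, then
$n(\xi^{a(\sigma)})\equiv n(\xi)\bmod p^{c-2b}$ for all $\xi$.
\end{lemma}

\begin{proof}
Write $\sigma f/f=\prod(1-\xi X)^{n'(\xi)}$, and let $g_h(i)$ be the sum of
$n'(\xi)\xi^i$ over the $\xi$ of order $p^h$. Let $i\ge1$ and $\kappa=v(i)$. Taking
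logarithms shows that $\sum_hg_h(i)$ has valuation at least $c+\kappa$. Since
$g_h(0)=0$, the number $g_h(i)$ is $0$ for $h\le\kappa$ and lies in $K^0_{h-\kappa}$
for $h>\kappa$. It also lies in $K_b$, so it is $0$ unless $h-\kappa\le b$. Now
(\ref{eq:decomp}) gives $v(g_h(i))\ge c+h-2b$ for all $i$. The lemma follows from
the formula $n'(\xi)=p^{-h}\sum_{i=1}^{p^h}g_h(i)\xi^{-i}$ for $\xi$ of order $p^h$.
\end{proof}

\section{Reduction to quasi-simple groups}
\label{s:reduction}

In this section and the next we fix $b\ge1$ and an odd $\sigma$, and we put
$a=a(\sigma)$ and $c=4b+c_0$. The integer $c_0\ge1$ will be chosen in \S\ref{s:qs}.
We consider the following condition on a linear or projective representation
$\rho$ over $\cO$.

\begin{hypo}
\label{hyp:cong}
One has $\rho^\tau\sim_0\rho$ for all $\tau\in\Delta_b$, and
$\rho^\sigma\sim_{p^c}\rho$.
\end{hypo}

\begin{thm}
\label{thm:qs}
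Let $S$ be the universal covering group of a non-abelian finite simple group. Let
$L=\cO^d$, and let $\rho:S\to\GL(L)$ have irreducible character $\theta\ne1$. Let $A$
be the stabilizer of $\theta$ in $\Aut(S)$. Assume that the resulting projective
action of $A$ on $L\otimes\overline K$ has image in $\PGL(L)$ and is irreducible on
$L/\gm L$. If $\rho$ satisfies Hypothesis \ref{hyp:cong}, then $\rho^\sigma\sim_0\rho$.
\end{thm}

We prove this in \S\ref{s:qs}. Here we show that it implies Theorem \ref{thm:main2}.

For a finite group $X$, let $\mathrm{nab}(X)$ be the product of the orders of those
composition factors which are non-abelian and have order divisible by $p$. This is
multiplicative in extensions, and $\mathrm{nab}(H)\le\mathrm{nab}(X)$ for $H\le X$.
We call $H$ \emph{full} in $X$ if equality holds. A full subgroup of a full subgroup
is full. If $N$ is normal in $X$, then $H$ is full if and only if $H\cap N$ is full
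in $N$ and $HN/N$ is full in $X/N$. The next lemma is proved in \S\ref{s:appendix}.

\begin{lemma}
\label{lem:cover}
Suppose $X$ acts transitively on a finite set $\Omega$ and normalizes a transitive
solvable subgroup of $\Sym(\Omega)$. Then the point stabilizers are full in $X$.
\end{lemma}

\begin{lemma}
\label{lem:cancel}
Let $\rho_1:H\to\PGL(L_1)$ and $\rho_2,\rho_2':H\to\PGL(L_2)$, and suppose that
$\rho_1\otimes\rho_2\sim_\ga\rho_1\otimes\rho_2'$ by means of $T$. Let
$D\subset\End(L_1/\ga L_1)$ be an $H$-stable submodule such that $T\bmod\ga$ lies in
$D\otimes\End(L_2)$. If there is a linear map $f:\End(L_1)\to\cO$ with $f(1)=1$ whose
reduction modulo $\ga$ is $H$-invariant on $D$, then $\rho_2\sim_\ga\rho_2'$.
\end{lemma}

\begin{proof}
Let $P,Q,Q'$ be matrices representing $\rho_1(h),\rho_2(h),\rho_2'(h)$. For some unit
$\gamma$,
$$T(1\otimes Q)\equiv\gamma\,(1\otimes Q')\,(P\otimes1)T(P^{-1}\otimes1)\bmod\ga .$$
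Apply $f\otimes1$. Then $T_2=(f\otimes1)(T)$ satisfies
$T_2Q\equiv\gamma Q'T_2\bmod\ga$ and $T_2\equiv1\bmod\gm$.
\end{proof}

\begin{prop}
\label{prop:primitive}
Let $\rho:G\to\PGL_d(\cO)$ be primitive over $\overline K$, and let $H$ be full in
$G$. If $\rho|_H$ has irreducible reduction and satisfies Hypothesis \ref{hyp:cong},
then $\rho^\sigma\sim_0\rho$.
\end{prop}

\begin{proof}
We use induction on $d$. We may assume that $d>1$ and that $\rho$ is faithful. Let
$N$ be a minimal normal subgroup of $G$. By primitivity and Clifford theory,
$\rho=\rho_1\otimes\rho_2$ over $\overline K$, where $\rho_1|_N$ is irreducible and
faithful, and $\rho_2$ is primitive and trivial on $N$. Since $\rho$ has irreducible
reduction, its stable lattices are all proportional. We may therefore take the
lattice of $\rho$ to be $L_1\otimes L_2$, for any stable lattices $L_i$ of the $\rho_i$.

The group $N$ is not a $p$-group. Otherwise $\rho_1|_N$ is a Heisenberg
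representation, and $\rho_1(G)$ lies in its normalizer $N\rtimes\mathrm{Sp}(N)$. The
reduction is then irreducible for this normalizer. The normal $p$-subgroup $N$ acts
trivially on it, so it is irreducible for $\mathrm{Sp}(N)$. But the Weil
representation of $\mathrm{Sp}(N)$ is reducible.

Suppose $p\nmid|N|$. The rank $d_1$ of $L_1$ divides $|N|$, so the preimage of
$\rho_1(N)$ in $\SL(L_1)$ has order prime to $p$. By Lemma \ref{lem:basic}(1), its
representation on $L_1$ is strictly equivalent to each of its Galois conjugates. By
Schur's lemma, the same matrices show that $\rho_1^\tau\sim_0\rho_1$ for all $\tau$.
Lemma \ref{lem:cancel} with $f=d_1^{-1}\mathrm{tr}$ now shows that $\rho_2|_H$
satisfies Hypothesis \ref{hyp:cong}. By induction $\rho_2^\sigma\sim_0\rho_2$, and we
are done.

In the remaining case $N=\overline S^{\,m}$, where $\overline S$ is non-abelian simple
of order divisible by $p$. Since $H$ is full, $N\le H$. Let $S$ be the universal cover
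of $\overline S$. We can identify the factors so that $\rho_1|_N$ lifts to the
representation $\theta^{\otimes m}$ of $S^m$. With $A$ as in Theorem \ref{thm:qs},
$\rho_1$ then factors through $A\wr\Sym(m)$. Choose an $A$-stable lattice $L$ for
$\theta$, and take $L_1=L^{\otimes m}$. Then $L/\gm L$ is irreducible for $A$.

Because $S^m$ is perfect, a matrix which intertwines two of its representations
projectively modulo $\ga$ also intertwines them linearly. As a module for one factor
$S$, the lattice $L_1\otimes L_2$ is a direct sum of copies of $L$. Taking a diagonal
block of each intertwining matrix, we find that the $S$-lattice $L$ satisfies
Hypothesis \ref{hyp:cong}. Theorem \ref{thm:qs} and Schur's lemma give
$\rho_1^\tau\sim_0\rho_1$ for $\tau=\sigma$ and for $\tau\in\Delta_b$. Hence on $H$
we have
\begin{equation}
\label{eq:tensor}
\rho_1\otimes\rho_2\sim_\ga\rho_1\otimes\rho_2^\tau ,
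\end{equation}
with $\ga=p^c\cO$ for $\tau=\sigma$ and with $\ga=0$ for $\tau\in\Delta_b$. The
intertwining matrix lies modulo $\ga$ in $D\otimes\End(L_2)$, where
$D=\End_{S^m}(L_1/\ga L_1)$.

We now construct the functional $f$. Let $A_0/\overline S=O_{p'}(A/\overline S)$. By the
known structure of $\Out(S)$ \cite[Theorem 2.5.12]{GLS}, the group $A/\overline S$ is
solvable, and $A/A_0$ has a normal Sylow $p$-subgroup. Let $\tilde A_0$ be the preimage
of $A_0$ in $\SL(L)$, and let $\Omega$ be the set of its simple constituents in
$L/\gm L$. They all have the same multiplicity $e$. This is the degree of an
irreducible projective representation over $k$ of a subgroup of $A/A_0$, so
$p\nmid e$. For $\omega\in\Omega$ choose a corresponding primitive idempotent
$i_\omega\in W\tilde A_0$. It has rank $e$ on $L$. Fix
$(\omega_1,\dots,\omega_m)\in\Omega^m$, let $H_1$ be its stabilizer in $H$, and put
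$$f(Y)=e^{-m}\,\mathrm{tr}\bigl((i_{\omega_1}\otimes\cdots\otimes i_{\omega_m})\,Y^\natural\bigr).$$
Here $Y^\natural$ is the average of the conjugates of $Y$ by fixed representatives of
$(A_0/\overline S)^m$. We have $f(1)=1$. If $Y\in D$, then $Y^\natural$ commutes with
$\tilde A_0^m$, so $f(Y)$ depends only on the conjugacy classes of the idempotents.
Thus $f$ is $H_1$-invariant on $D$. By (\ref{eq:tensor}) and Lemma \ref{lem:cancel},
$\rho_2|_{H_1}$ satisfies Hypothesis \ref{hyp:cong}.

The isotypic decomposition of $L/\gm L$ decomposes the reduction of $\rho$ into
summands indexed by $\Omega^m$, each of which has $L_2/\gm L_2$ as a tensor factor.
Since $H$ is irreducible on the sum, it is transitive on $\Omega^m$, and $H_1$ is
irreducible on $L_2/\gm L_2$. Moreover $H$ normalizes the image of $A^m$ in
$\Sym(\Omega^m)$, which is solvable and transitive. So $H_1$ is full by Lemma
\ref{lem:cover}. Induction applied to $\rho_2$ and $H_1$ completes the proof.
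\end{proof}

\medbreak
\noindent{\bf Proof of Theorem \ref{thm:main2}.}
Extend $\sigma$ to an odd element of $\Gal(\overline K/K)$. The assertion depends only
on $W[\chi]$, so by Lemma \ref{lem:basic}(2) we may assume that $\chi$ is primitive. A
lattice affording $\chi$ satisfies Hypothesis \ref{hyp:cong}. Proposition
\ref{prop:primitive} with $H=G$ gives $\chi^\sigma=\psi\chi$ for a linear character
$\psi\equiv1\bmod\gm$. The order of $\psi$ is a power of $p$. An element $\tau$ with
$a(\tau)=-1$ fixes $\chi$ and $\chi^\sigma$ and inverts $\psi$. So $\psi^2\chi=\chi$,
and hence $\psi\chi=\chi$. \qed

\section{Quasi-simple groups}
\label{s:qs}

This section is devoted to Theorem \ref{thm:qs}, whose notation we keep. For
$x\in A$ of order prime to $p$, extend $\rho$ to $S\rtimes\langle x\rangle$, and let
$\theta_x$ be the character. By Lemma \ref{lem:basic}(1),
$\theta_x^\sigma\equiv\theta_x\bmod p^c$.

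Suppose for the moment that $\theta^\sigma=\theta$. A matrix $T$ with
$T\rho T^{-1}=\rho^\sigma$ intertwines the two projective actions of $A$. As these have
irreducible reduction, we can scale $T$ to lie in $\GL(L)$. Its reduction satisfies
\begin{equation}
\label{eq:lambda}
\overline T\,\bar\rho(x)=\lambda(x)\,\bar\rho(x)\,\overline T\qquad(x\in A)
\end{equation}
for a homomorphism $\lambda:A\to k^\times$. If $\lambda=1$, then $\overline T$ is
scalar and $\rho^\sigma\sim_0\rho$. For $x$ of order prime to $p$, the character
$\theta_x^\sigma$ is the twist of $\theta_x$ by the Teichm\"uller lift of
$\lambda^{-1}$. So $\lambda$ has odd order, and $\lambda=1$ if $\sigma$ fixes all
$\theta_x$. In summary, it is enough to show that $\theta^\sigma=\theta$ and
$\lambda=1$, and for this it is enough that $\sigma$ fixes all $\theta_x$.

Any finite list of groups $S$ can be handled by enlarging $c_0$, uniformly in $p$,
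because the values of the $\theta_x^\sigma-\theta_x$ then lie in a finite set of
algebraic integers. In this way we discard the sporadic groups, the Tits group, the
groups with exceptional Schur multiplier, and ${}^2E_6(2)$, $E_7(2)$, $E_8(2)$. If $S$
is the double cover of an alternating group, the field of values of $\theta$ is at
most quadratic and $\Out(S)$ is a $2$-group, so $\theta^\sigma=\theta$ and $\lambda=1$.
By the classification we may now assume that $S=\bG_0^F$, where $\bG_0$ is a simply
connected simple algebraic group and $F$ is a Steinberg endomorphism.

\subsection{The defining characteristic}
Suppose $\bG_0$ has characteristic $p$. An element of $S\rtimes\langle x\rangle$ has
the form $yu$, where $y$ has order prime to $p$ and $u\in C_S(y)$ is unipotent. We have
$\theta_x^\sigma(yu)=\theta_x(yu^a)$, so it suffices to show that $u$ and $u^a$ are
conjugate in $C_S(y)$.

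Lift the action of $y$ to a bijective endomorphism of $\bG_0$ commuting with $F$
\cite[Theorem 2.5.4]{GLS}. Together with $F$ it generates a group
$\langle y_1\rangle\times\langle F_1\rangle$, where $y_1$ is an automorphism of order
prime to $p$ and $F_1$ is a Frobenius map. Then $C_S(y)=C_{\bG_0}(y_1)^{F_1}$, and
$C_{\bG_0}(y_1)$ is connected reductive \cite[\S8]{St}. In a finite reductive group of
good characteristic $p$, every unipotent $u$ is conjugate to $u^{i^2}$ for $p\nmid i$
\cite{TZ}. This finishes the argument, since $a$ is a square in $\Z_p^\times$.

\subsection{Passage to a group with connected center}
\label{ss:connected}
From now on the characteristic of $\bG_0$ is not $p$. Choose a regular embedding
$\bG_0\subset\bG$ to which the field and graph automorphisms extend, and put $G=\bG^F$.
In type $A$ we take $G=\GL_n(Q)$ with $Q=\pm q$, where $\GL_n(-q)$ is the unitary group.
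We write $f^\circ$ for the restriction of a class function to $p$-regular elements.
Let $\bM$ be an $F$-stable Levi subgroup of $\bG$ or of $\bG_0$, and let $M=\bM^F$. We
use the following facts. In (L1) we exclude $\bG_0$ of type $A$.

\begin{enumerate}
\item[(L1)] Let $s$ be a semisimple $p'$-element of the dual group. The union of the
Lusztig series $\cE(M,st)$, over $p$-elements $t$ centralizing $s$, is a union of blocks.
The $\varphi^\circ$ with $\varphi\in\cE(M,s)$ form a $\Z$-basis for the virtual Brauer
characters of these blocks. Each character in these blocks agrees on $p$-regular
elements with $\pm R_{\mathbf L}^{\bM}(\varphi)$, for some Levi subgroup $\mathbf L$ and
some $\varphi\in\cE(\mathbf L^F,s)$. The centralizer of a $p$-element $z$ is a Levi
subgroup $\bM$, and $f(zy)=(\sR_\bM f)(zy)$ for $p$-regular $y\in M$. See \cite{GH} and
\cite[Chapters 13, 14, 21]{CE}, and compare \cite{Hi} for the Ree groups.
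\item[(L2)] Lusztig restriction $\sR_\bM$ is induced by tensoring with a difference of two
finitely generated bimodules over $\Z_p$ which are projective on each side \cite{Ri}.
\item[(L3)] If $\bM\subset\bG$, the multiplicities of a character in $\cE(M,y)$ in the
Deligne--Lusztig characters are, up to a common sign, those of a unipotent character of
the centralizer of $y$. The latter are given by Lusztig's Fourier matrices, whose
non-zero entries lie in $\pm2^{\Z}$ in the classical types \cite[Theorem 4.23]{Lu1}. In
these types an irreducible character is determined by its multiplicities
\cite[\S6]{DM}.
\end{enumerate}

Let $I$ be the stabilizer of $\theta$ in $G$. By \cite{Lu2}, $\rho$ extends to
$\rho_I:I\to\GL(L)$; let $\theta_I$ be its character. Let $G'/S$ be the $p'$-part of
the abelian group $G/S$, and let $I'=I\cap G'$. By Lemma \ref{lem:basic}(1),
$\rho_I|_{I'}$ satisfies Hypothesis \ref{hyp:cong}. The extensions of $\theta_I|_{I'}$
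to $I$ form a torsor under an abelian $p$-group, which is inverted by any $\tau$ with
$a(\tau)=-1$. So exactly one extension is fixed by $\tau$, and it is then fixed by
$\Delta_b$. We choose $\theta_I$ to be this one, and put
$$\hat\theta=\Ind_I^G\theta_I .$$
This is an irreducible character fixed by $\Delta_b$, and
\begin{equation}
\label{eq:onGprime}
\hat\theta^\sigma\equiv\hat\theta\bmod p^c\quad\text{on }G'.
\end{equation}

We call $G$ \emph{special} if $G=\GL_n(Q)$ with $Q\equiv1\bmod p$. If $G$ is not
special, then $G=G'\times Z(G)_p$, and $\rho_I$ is trivial on $Z(G)_p$ by our choice of
$\theta_I$. In this case $\Ind_I^G\rho_I$ satisfies Hypothesis \ref{hyp:cong}.

Let $z$ be a central $p$-element of $M\le G$, and let $\Psi$ be a virtual projective
character of $M$. Write $\Psi=\sum_\xi\Psi_\xi$ according to the eigenvalue $\xi$ of
$z$, and put $N(\xi)=\langle\sR_\bM\hat\theta,\Psi_\xi\rangle$. If $G$ is not special,
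then
\begin{equation}
\label{eq:N}
N(\xi^a)\equiv N(\xi)\bmod p^{c-2b}.
\end{equation}
Indeed, let $P$ be a projective $WM$-module and $X$ a bimodule as in (L2). The functor
$\Hom_M(P,X\otimes_G-)$ takes lattices to lattices, and it commutes with $\sigma$ and
with reduction modulo $p^c$. Taking characteristic polynomials of $z$, we see that
Lemma \ref{lem:eigen} applies to $N$. The same argument applies to $S$ and $\theta$.

In \S\S\ref{ss:exceptional}--\ref{ss:end} we prove
\begin{equation}
\label{eq:goal}
\hat\theta^\sigma=\hat\theta\quad\text{and}\quad\theta^\sigma=\theta ,
\end{equation}
and in \S\ref{ss:outer} we prove that $\lambda=1$.

\subsection{Exceptional groups}
\label{ss:exceptional}
Here we include ${}^3D_4$ and the Suzuki and Ree groups. The Mackey formula holds for
the groups we have not discarded \cite{BM}, and its number of terms is at most the order
of the Weyl group. By induction on the semisimple rank, the operator norms of Lusztig
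induction and restriction are therefore bounded by an absolute constant.

Let $z$ be a $p$-element with centralizer $\bM$, and write
$\sR_\bM\hat\theta=\sum_\xi\theta_\xi$ according to the eigenvalue of $z$. By (L1) and
the bound on norms, the coordinates of $\theta_\xi^\circ$ in the basis of (L1) are
bounded by an absolute constant. By (\ref{eq:N}), $\theta^\circ_{\xi^a}$ and
$\theta^\circ_\xi$ are congruent modulo $p^{c_0}$ as virtual Brauer characters. For
large $c_0$ they are equal. Then $\hat\theta(zy)=\sum_\xi\xi\,\theta_\xi(y)$ is fixed
by $\sigma$ for all $p$-regular $y\in M$. So $\hat\theta^\sigma=\hat\theta$. The same
argument in $\bG_0$ gives $\theta^\sigma=\theta$. This is the last condition on $c_0$.

\subsection{Classical groups}
\label{ss:classical}
For a partition $\nu$, let $s_\nu$ be the Schur function, and let $\partial s_\nu$ be
the sum of the Schur functions obtained by removing one box. Over $\Z$, the first
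assertion of the next lemma is known; see \cite{BRW}.

\begin{lemma}
\label{lem:schur}
In the ring of symmetric functions over $\F_p$, the $s_\nu$ with $\nu\neq\emptyset$ are
irreducible. The fractions $\partial s_\nu/s_\nu$ are linearly independent over $\F_p$.
\end{lemma}

\begin{proof}
Let $g$ and $g'$ be homogeneous of positive degree, and let $\gamma,\gamma'$ index their
lexicographically largest Schur terms. Then $s_{\gamma+\gamma'}$ occurs in $gg'$.
Conjugating all partitions, we see that $s_{\delta\cup\delta'}$ also occurs, for some
terms $s_\delta$ of $g$ and $s_{\delta'}$ of $g'$. The largest part of
$\delta\cup\delta'$ is smaller than that of $\gamma+\gamma'$. So $gg'$ is not a Schur
function. Since $\partial s_\nu$ is non-zero and has lower degree than $s_\nu$, the
fraction $\partial s_\nu/s_\nu$ has a pole along $s_\nu$ and along no other prime.
\end{proof}

Let $\bT^*$ be an $F$-stable maximal torus of the dual group of $\bG$, with Weyl group
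$\sW$. If $w\in\sW F$ fixes $y\in\bT^*$, let $R_w(y)$ be the Deligne--Lusztig character,
and put $m(w,y)=\langle\hat\theta,R_w(y)\rangle$. The function $m$ is $\sW$-invariant.
It vanishes unless $y$ lies in the orbit of one element $st$, where $s$ is a
$p'$-element and $t$ is a $p$-element. Let $\sW_y$ and $\sC_y$ be the sets of elements
of $\sW$ and of $\sW F$ which fix $y$. Then $\sW_y$ is a reflection group, and $\sC_y$
is a coset of it for $y=s$ and $y=st$.

We identify the $p$-power roots of unity in $\overline{\F}_q$ with those in
$\overline K$. The $p$-torsion of $\bT^*$ is the product of $\bmu_{p^\infty}^n$, with
standard coordinates $e_1,\dots,e_n$, and a central factor which is absent in type $A$.
The central component of $t$ is trivial, since $t$ is conjugate to $t^{-1}$. Each
$w\in\sW F$ acts on $\bmu_{p^\infty}^n$ as $q$ times a signed permutation, and we speak
of the cycles of $w$ accordingly.

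We call the orbits of $\sW_y$ on $\{1,\dots,n\}$ its \emph{cells}. The group $\sW_y$ is
a direct product over its cells. Each factor is of type $B$, or of type $D$, or is a
symmetric group after changing the signs of some coordinates. A cell of $\sW_{st}$ on
which $t\ne1$ is of the last kind. A \emph{packet} is an orbit of $\sC_{st}$ on the
cells of $\sW_{st}$. If the packet $o$ has $d$ cells and $w\in\sC_{st}$, let $w_o$ be
the signed permutation induced by $w^d$ on one of them. By (L3),
\begin{equation}
\label{eq:mult}
m(w,st)=\pm\prod_of_o(w_o)\qquad(w\in\sC_{st}).
\end{equation}
For cells of symmetric type, $w_o$ is a fixed sign $\varepsilon_o$ times a permutation,
and $f_o$ is the irreducible character of the symmetric group attached to a partition
$\nu_o$. In the other cases $f_o$ is a non-zero combination, with coefficients in
$\pm2^\Z$, of distinct irreducible characters of type $B$ or $D$, extended to the
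relevant coset.

Let $e\in\{\pm e_i\}$ and $1\ne\xi\in\bmu_{p^\infty}$. If $e',e''\in\sW_se$ are
distinct and both take the value $\xi$ at $t$, then $e''\ne-e'$, and the reflection in
$e'-e''$ lies in $\sW_{st}$. So these elements form a single $\sW_{st}$-orbit. Let
$\nu(e,\xi)$ be the partition of its packet, or $\emptyset$ if there is no such element.
Our aim is to prove that
\begin{equation}
\label{eq:labels}
\nu(e,\xi^a)=\nu(e,\xi)\qquad\text{for all $e$ and all $\xi\ne1$.}
\end{equation}

Let $x$ and $x'$ be sets of $2n$ variables each, and let $x^d$ denote the set of $d$-th
powers. Let $p_w$ be the product of $\sum_ix_i^l+\varepsilon\sum_ix_i'^{\,l}$ over the
cycles of $w$, where $l$ is the length and $\varepsilon$ is the sign of the cycle. The
coefficient of each monomial in $p_w$ is a character of the group of signed
permutations. By (\ref{eq:mult}) and the Frobenius character formula,
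$$\Phi:=\frac1{|\sW_{st}|}\sum_{w\in\sC_{st}}m(w,st)\,p_w=\pm\prod_o\Phi_o .$$
Here $\Phi_o=s_{\nu_o}(x^d,\varepsilon_ox'^{\,d})$ in the symmetric case. Otherwise
$\Phi_o$ is a non-zero combination of distinct products
$s_\alpha(x^d)s_\beta(x'^{\,d})$ with coefficients in $\pm2^\Z$. Hence \emph{$\Phi$ is
$p$-integral and non-zero modulo $p$}. It is unchanged if $t$ is replaced by a
$\sW_s$-conjugate.

We need a supply of projective characters. Let $\sW_M$ be a parabolic subgroup
normalized by some $w_1\in\sC_s$, and let $\bM$ be the corresponding $F$-stable Levi
subgroup. Put $\sW'=\sW_M\cap\sW_s$. Let $J_0$ be a set of coordinates stable under
$\sW_Mw_1$, and define $p_w'$ like $p_w$, omitting the cycles in $J_0$. Set
\begin{equation}
\label{eq:Psi}
\Psi=\frac1{|\sW'|}\sum_{w\in\sW'w_1}p'_w\sum_{t'}R^{\bM}_w(st'),
\end{equation}
where $t'$ runs over the $p$-elements fixed by $w$. Each coefficient of $\Psi$ vanishes
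on $p$-singular elements. By (L3), its inner products with $\cE(M,s)$ lie in $\Z[1/2]$.
By (L1), it is therefore a virtual projective character up to a power of $2$. A
$\sW_M$-invariant integer combination $\eta$ of the $e_i$ determines by duality a
central $p$-element $z$ of $M$, which acts on $R^\bM_w(st')$ by $\eta(t')$. The
corresponding function $N$ has polynomial values:
\begin{equation}
\label{eq:Nformula}
N(\xi)=\frac1{|\sW'|}\sum_{w\in\sW'w_1}p'_w\sum_{\eta(t')=\xi}m(w,st').
\end{equation}

\medbreak
\noindent\emph{Proof of (\ref{eq:labels}) when $G$ is not special.}
We may assume that $e(t)=\xi$. Let $o$ be the packet of $e$, with $d$ cells and sign
$\varepsilon$. Choose $w_1\in\sC_{st}$ such that the cycle through $e$ has length $d$.
Let $J_0$ be its support, which meets each cell of $o$ once. Let $\sW_M$ be the
subgroup fixing all $e_i$ with $i\in J_0$, and let $\eta=e$.

An element $t'$ contributing to $N(\xi)$ has the form $gt$ with $g\in\sW_s$, and it
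agrees with $t$ on $J_0$. So $g^{-1}e_i\in\sW_{st}e_i$ for $i\in J_0$. As these $e_i$
lie in different cells, we can choose $g$ in $\sW'$. Thus $N(\xi)$ is the average of
$m(w,st)p_w'$ over $\sC_{st}\cap\sW'w_1$, and the branching rule gives
\begin{equation}
\label{eq:logder}
N(\xi)=\Phi\cdot\frac{\partial s_\nu}{s_\nu}(x^d,\varepsilon x'^{\,d}),
\qquad\nu=\nu(e,\xi).
\end{equation}
This is non-zero modulo $p$. By (\ref{eq:N}), some $t'$ contributes to $N(\xi^a)$. It
agrees with $t^a$ on $J_0$, so the elements of $J_0$ lie in different cells of
$\sW_{st'}$. Repeating the computation with $t'$ in place of $t$ gives
(\ref{eq:logder}) for $\xi^a$, with $\nu=\nu(e,\xi^a)$. Now (\ref{eq:labels}) follows
from (\ref{eq:N}) and Lemma \ref{lem:schur}.

\subsection{The special case}
\label{ss:special}
We prove (\ref{eq:labels}) when $G=\GL_n(Q)$ and $Q\equiv1\bmod p$. Only the weaker
congruence (\ref{eq:onGprime}) is available. We set $x'=0$. Then $\Phi$ is still
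non-zero modulo $p$, so it is a unit for the Gauss valuation on $K_b(x)$.

Fix a cell $B$ of $\sW_s$. Let $J$ be the union of the $r$ cells in its $\sC_s$-orbit,
and write $\nu(\xi)=\nu(e_i,\xi)$ for $i\in B$. The packets in $J$ correspond to the
orbits of $\xi\mapsto\xi^{Q^r}$ on the coordinates of $t$ in $B$. Such an orbit is a
coset $\xi\bmu_d$, where $d$ is a power of $p$ depending only on the order of $\xi$, and
the packet has $rd$ cells. Taking the product over these packets, we put
$$\Theta=\prod_o\frac{s_{\nu_o}\bigl(x^{rd},(\xi u_1)^d,(\xi^{-1}u_2)^d\bigr)}{s_{\nu_o}(x^{rd})}
=\sum_{i,j}\Theta_{ij}\,u_1^iu_2^j .$$
Since $\Delta_b$ fixes $\hat\theta$, the function $\nu$ is $\Delta_b$-invariant. So
$\Theta$ is symmetric in $u_1,u_2$, and its coefficients are integral elements of
$K_b(x)$. We claim that
\begin{equation}
\label{eq:diag}
\sigma\Theta_{jj}\equiv\Theta_{jj}\bmod p^c\qquad\text{for all }j .
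\end{equation}

We may assume $0<2j\le|B|$. Choose disjoint subsets $B_1,B_2$ of $B$ of size $j$, and
choose $w_1\in\sC_s$ such that $w_1^r$ induces the trivial permutation of $B$. Let
$\sW_M$ be the subgroup preserving each of the sets $w_1^iB_1$ and $w_1^iB_2$, let $J_0$
be their union, and let $\eta=\sum_{B_1}e_i-\sum_{B_2}e_i$. Then $\det z=1$. Averaging
(\ref{eq:Nformula}) over the $\sW_s$-conjugates of these choices shows that
$\sum_\xi\xi N(\xi)$ is the coefficient of $u_1^ju_2^j$ in the following modification of
$\Phi$: the factor $\sum_ix_i^l$ of $p_w$ belonging to a cycle $C\subset J$ is replaced
by
$$\sum_ix_i^l+\prod_{i\in C\cap B}\bigl(e_i(t)u_1\bigr)+\prod_{i\in C\cap B}\bigl(e_i(t)^{-1}u_2\bigr).$$
By the Frobenius formula, $\sum_\xi\xi N(\xi)=\Phi\,\Theta_{jj}$. The left side is the
value at $\hat\theta$ of the functional
$f\mapsto\langle(\sR_\bM f)(z\,\cdot\,),\Psi\rangle$. By (L2), each of its coefficients
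is a $W$-linear combination of values of $f$. It depends only on $f|_{G'}$, because
$\sR_\bM$ commutes with twisting by characters of $G/S$, and $zy\in G'$ for $p$-regular
$y$. So (\ref{eq:diag}) follows from (\ref{eq:onGprime}).

For $\nu\ne\emptyset$ and $h\ge1$, let $P_{\nu,h}(i)$ be the sum of $\xi^i$ over the
$\xi$ of order $p^h$ with $\nu(\xi)=\nu$. Suppose (\ref{eq:labels}) fails on $B$. Let
$j\ge1$ be minimal such that $\sigma$ moves some $P_{\nu,h}(j)$. Then $j=p^\kappa$ for
some $\kappa\ge0$. The coefficient of $u_1^iu_2^{i'}$ in $\log\Theta$ is a
$\Q(x)$-linear combination of $1$ and the $P_{\nu,h}(i-i')$. Let $g$ be the coefficient
of $u_1^j$. By the minimality of $j$,
$$\Theta\equiv\Theta'\cdot(1+gu_1^j)(1+gu_2^j)\bmod(u_1^{j+1},u_2^{j+1})$$
with $\Theta'$ symmetric and fixed by $\sigma$. Hence $\Theta_{j0}-g$ and
$\Theta_{jj}-\Theta_{j0}^2$ are fixed by $\sigma$. By (\ref{eq:diag}),
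$\sigma\Theta_{j0}\equiv\pm\Theta_{j0}\bmod p^{c/2}$. Since $\sigma$ has odd order on
$K_b$, the minus sign forces $\Theta_{j0}\equiv0$. In both cases
$v(\sigma g-g)\ge c/2$. We have
$$\sigma g-g=\sum_{\nu,h}\beta_{\nu,h}\,\gamma_{\nu,h},\qquad
\beta_{\nu,h}=\frac{\sigma P_{\nu,h}(j)-P_{\nu,h}(j)}{j}.$$
Only the $h>\kappa$ with $d\mid j$ contribute, and $\gamma_{\nu,h}$ is then
$\sum_i\alpha_i^{j/d}$, where
$s_\nu(x^{rd},U)/s_\nu(x^{rd})=\prod_i(1+\alpha_iU)$. As $j/d$ and $d$ are powers of
$p$,
$$\gamma_{\nu,h}\equiv\Bigl(\frac{\partial s_\nu}{s_\nu}(x^r)\Bigr)^{j}\bmod p .$$
For fixed $h$, these residues are linearly independent over $\F_p$ by Lemma
\ref{lem:schur}, and hence over $k$. Moreover $\beta_{\nu,h}\in K^0_{h-\kappa}$. So
(\ref{eq:decomp}) gives $v(\beta_{\nu,h})\ge c/2-b>b$.

On the other hand, some $\beta_{\nu,h}$ is non-zero. The set defining $P_{\nu,h}$ is a
union of cosets of $\bmu_l$, where $l=p^{\max(h-b,0)}$. Thus $l\mid j$, and
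$(j/l)\beta_{\nu,h}$ is a non-zero sum of at most $p^b$ elements of
$\pm\bmu_{p^\infty}$. Taking the norm to $\Q$, and using that $p$ is totally ramified in
$\Q(\bmu_{p^\infty})$, we get $v(\beta_{\nu,h})\le b$. This contradiction proves
(\ref{eq:labels}).

\subsection{Proof of (\ref{eq:goal}) for classical groups}
\label{ss:end}
The size of $\nu(e,\xi)$ is the number of $e'\in\sW_se$ with $e'(t)=\xi$. So by
(\ref{eq:labels}) there is a signed permutation which carries $t$ to $t^a$, preserves
each orbit $\sW_se$, and fixes each $e$ with $e(t)=1$. Its square $g$ lies in $\sW_s$,
and $gt=t^{a^2}$. The element $g$ normalizes $\sC_{st}$, and it permutes the packets with
$t\ne1$ preserving their partitions. By (\ref{eq:mult}), for $w\in\sC_{st}$ we get
$$\langle\hat\theta^{\sigma^2},R_w(st^{a^2})\rangle=m(w,st)=m(g^{-1}wg,st)
=\langle\hat\theta,R_w(st^{a^2})\rangle .$$
By (L3), $\hat\theta^{\sigma^2}=\hat\theta$. Hence $\hat\theta^\sigma=\hat\theta$.

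Now $\sigma$ acts on the constituents of $\hat\theta|_S$ as an element of $G/I$. In types
$B$, $C$ and $D$ this is a $2$-group, so $\theta^\sigma=\theta$. In type $A$ we borrow an
argument from \cite{CS2}. By a theorem of Kawanaka \cite[\S4.2]{CS2}, $\hat\theta$ has
multiplicity one in a character induced from a unipotent subgroup. This subgroup lies in
$S$ and has order prime to $p$, so its characters are fixed by $\sigma$. Hence $\sigma$
fixes one constituent of $\hat\theta|_S$, and therefore all of them.

\subsection{Outer automorphisms}
\label{ss:outer}
We return to all types, and show that $\lambda=1$ in (\ref{eq:lambda}). By
(\ref{eq:goal}) and the Clifford correspondence, $\theta_I^\sigma=\theta_I$. So
$\overline T$ commutes with $\bar\rho_I$. Suppose that $\lambda\ne1$, and choose $x\in A$
of odd order such that $\lambda(x)$ has odd prime order $r$. Extend $x$ to $\bG$. There is
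a linear character $\psi$ of $G/S$ such that the operator $x^*f=\psi\cdot(f\circ x)$ fixes
$\theta_I$. By (\ref{eq:lambda}), $\bar\rho(x)$ permutes the generalized eigenspaces of
$\overline T$ in cycles of length $r$. Inducing these $kI$-modules to $G$, we obtain
\begin{equation}
\label{eq:orbit}
\hat\theta^\circ=\phi+x^*\phi+\cdots+(x^*)^{r-1}\phi
\end{equation}
for a Brauer character $\phi$. Let $\hat\theta\in\cE(G,st)$ as in (L1). Then $\phi$ is an
integer combination of the $\varphi^\circ$ with $\varphi\in\cE(G,s)$.

Let $\Deg$ be the degree polynomial \cite[\S2.3]{GM}, extended linearly to class
functions. It depends only on the values at unipotent elements, and it is invariant under
$x^*$. For an irreducible $\varphi\in\cE(G,y)$, it is $n_\varphi^{-1}$ times a monic
polynomial with algebraic integer coefficients, where $n_\varphi$ is an algebraic integer.
If all components of the centralizer of $y$ have type $A$, $B$, $C$ or $D$, then
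$n_\varphi$ divides a power of $2$ \cite[Chapter 4]{GM}. If this holds for $y=s$, then
$\Deg\,\phi$ is integral at $r$. But (\ref{eq:orbit}) gives
$\Deg\,\hat\theta=r\,\Deg\,\phi$, which is impossible in view of the leading coefficient.

So the centralizer of $s$ has a component of type $E$, $F$ or $G$. Either $s$ is central,
or $\bG$ has type $E_7$ or $E_8$ and the centralizer has one component of type $E_6$ or
$E_7$ and at most one other, of type $A$. In the first case field automorphisms fix all
unipotent characters. In the second case all automorphisms of the centralizer do so
\cite[\S4.5]{GM}. Jordan decomposition is compatible with automorphisms
\cite[Theorem 3.1]{CS1} and with linear twists \cite[\S7]{DM}. So $x^*$ fixes each
$\varphi^\circ$, and $\hat\theta^\circ=r\phi$.

On the other hand, $L/\gm L$ is irreducible for $A$. By Clifford theory the simple
constituents of $\bar\rho_I$ have a common multiplicity $e$, which is the degree of an
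irreducible projective representation of a group of field and graph automorphisms. In the
present types such a group has a cyclic subgroup of index at most $2$, so $e\le2$. Also
$[G:I]\le2$. This is clear except in type $E_6$. There $s$ is central, so $\hat\theta$ is
not fixed by a twist of order $3$. The multiplicities in $\hat\theta^\circ|_I$ are thus
$e$ or $2e$, and they are not divisible by $r$. This contradiction completes the proof of
Theorem \ref{thm:qs}.

\section{The inverse problem for orders in cyclotomic fields}
\label{s:inverse}

We again let $k$ be any subfield of $\overline{\F}_p$. We begin with the examples needed
for Theorem \ref{thm:main1}.

\begin{thm}
\label{thm:typeD}
Let $\Sigma=\{\xi_1^{\pm1},\dots,\xi_n^{\pm1}\}$ be a set of $2n$ distinct elements of
$\bmu_{p^\infty}$, where $n\ge4$. There is a character $\chi$ of a finite group, with
values in $\Q(\bmu_{p^\infty})$, which has the following properties.
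\begin{enumerate}
\item It lifts an absolutely simple module over $\F_p$.
\item An element of $\Z_p^\times=\Gal(\Q(\bmu_{p^\infty})/\Q)$ fixes $\chi$ if and only if it
induces an even permutation of $\Sigma$.
\item If $\tau$ preserves $\Sigma$, then $\chi^\tau\equiv\chi$ modulo
$\prod_i(\xi_i-\xi_i^{-1})$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Sigma\subset\bmu_{p^h}$, and let $q\equiv-1\bmod p^h$ be a prime. Let $\bG$ be the
adjoint group of type $D_n$ over $\F_q$, split for even $n$ and non-split for odd $n$. In
the notation of \S\ref{ss:classical}, with $\bT^*$ maximally split, the longest element
$w_0$ of $\sW F$ is the scalar $-q$. It fixes $t=(\xi_1,\dots,\xi_n)$, and $\sW_t=1$. So
$\chi=\pm R_{w_0}(t)$ is an irreducible character. It determines the $\sW$-orbit of $t$ and
is determined by it. This gives (2), because a signed permutation lies in $\sW$ exactly
when it is even as a permutation of $2n$ points.

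The irreducibility in (1) is due to Dudas \cite{Du}, and we recall the argument. Let
$P_w=\sum_{t'}R_w(t')$, summed over the $p$-elements fixed by $w$. An irreducible Brauer
character $\phi$ in a unipotent block has $\langle P_w,\phi\rangle\ne0$ for some $w$. For
such a $w$ of minimal length, the sign of this number is $(-1)^{\ell(w)}$; see
\cite[\S8]{BR} and \cite[\S1]{Du}. Take $w$ of minimal length as $\phi$ ranges over all
constituents of $\chi^\circ$. Then $\langle P_w,\chi\rangle\ne0$, so $w=w_0$. Thus each
constituent is orthogonal to $P_w$ for $w\ne w_0$. The character
$|\sW|^{-1}\sum_w(-1)^{\ell(w)}P_w$ is a projective summand of the Gelfand--Graev
character. So $(-1)^{\ell(w_0)}\langle P_{w_0},\phi\rangle$ is a positive multiple of
$|\sW|$ for each constituent. As $\langle P_{w_0},\chi\rangle=\pm|\sW|$, the Brauer
character $\chi^\circ$ is irreducible. Its values are rational, so it is realized over
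$\F_p$.

For (3), we must compare $R_{w_0}(t)$ with $R_{w_0}(t')$, where
$t'=(\xi_1^{-1},\xi_2,\dots,\xi_n)$. By the character formula of Deligne and Lusztig, the
value of $R_{w_0}(t)$ at a given element is
$$\sum_{y\in(\Z/p^h)^n}c_y\prod_i\xi_i^{y_i},$$
with $\sW$-invariant integers $c_y$ which do not depend on $t$. Split the sum into orbits
under even sign changes. If some $y_i=0$, the orbit contributes equally for $t$ and $t'$.
Otherwise the contributions differ by $\prod_i(\xi_i^{y_i}-\xi_i^{-y_i})$.
\end{proof}

\medbreak
\noindent{\bf Completion of the proof of Theorem \ref{thm:main1}.}
Let $U\subset\Z_p^\times$ be the subgroup fixing $E$. If $N$ is odd, put $U'=U$ and let
$m\ge4$ be even. If $N$ is even, let $U'$ contain $U$ with index $2$ and let $m\ge5$ be
odd. In both cases $U'$ is procyclic and contains $-1$. Let $\Sigma$ consist of one
$U'$-orbit of roots of unity of exact order $p^j$ for each $j$ with $b\le j<b+m$. The
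stabilizer of $\Sigma$ is $U'$, and a generator of $U'$ acts as a product of $m$ cycles of
even length. By Theorem \ref{thm:typeD}, we get $W[\chi]\in\gQ(E)$. If $N$ is even, then
$$v\Bigl(\prod_i(\xi_i-\xi_i^{-1})\Bigr)=\frac m{2[\Z_p^\times:U']}=\frac mN .$$
So the involution of $E/K$ is trivial on $W[\chi]$ modulo $p^{m/N}$. Letting $m$ grow
proves (ii).

Now let $N$ be odd, and let $R=W[\chi]$ be any member of $\gQ(E)$. By faithful flatness
we may assume $k=\overline{\F}_p$. The field $E$ lies in $K(\zeta+\zeta^{-1})$, and each
$\sigma\in\Gal(E/K)$ lifts to an element of odd order of $\Gal(K_b/K)$. If $\sigma\ne1$,
Theorem \ref{thm:main2} provides $y_\sigma\in R$ with $v(\sigma y_\sigma-y_\sigma)<c$,
where $c=4b+c_0$. Embed $\cO_E\otimes_W\cO_E$ in $\cO_E^N$ in the usual way. The element
$$\prod_{\sigma\ne1}(y_\sigma\otimes1-1\otimes\sigma y_\sigma)\in R\otimes_W\cO_E$$
has exactly one non-zero coordinate, of valuation at most $c(N-1)$. Its Galois conjugates
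show that $R\otimes_W\cO_E$ contains $p^{c(N-1)}\cO_E^N$. Hence $R$ contains
$p^{c(N-1)}\cO_E$, which proves (i). \qed

\medbreak
Let $\Gamma$ be the Galois group of the maximal extension of a number field unramified
outside a finite set of places, none of which lies above $p$. Fontaine and Mazur
\cite{FM} conjecture that every continuous representation of $\Gamma$ over a finite
extension of $\Q_p$ has finite image.

\begin{cor}
\label{cor:galois}
Assume this conjecture. Let $k$ be finite, let $p\ge11$, and let
$E\subset K(\bmu_{p^\infty})$ have odd degree over $K$. As $\Gamma$ ranges over all such
Galois groups and $V$ over all their absolutely irreducible continuous representations
over $k$, only finitely many orders of $E$ are quotients of $R(\Gamma,V)$.
\end{cor}

\begin{proof}
The lift of $V$ to such an order has finite image, and its traces generate the order. So
the order belongs to $\gQ(E)$.
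\end{proof}

\section{Further examples}
\label{s:examples}

In this section we prove Theorem \ref{thm:main3}. Write $n=p^m=2j+1$ and
$\varepsilon=(-1)^j$. Let $D$ be the composition factor of dimension $n-2$ of the
permutation module of $S_n$ over $k$, and let $V$ be the restriction of $\bigwedge^jD$ to
$A_n$. Let $U_i$ and $U_i'$ be the $i$-th exterior powers of the standard representations
of $S_{n-1}$ and $S_{n-2}$ over $W$. As $p\nmid(n-1)(n-2)$, the reductions of the $U_i$ are
absolutely simple and pairwise non-isomorphic, and so are those of the $U_i'$ \cite{Pe}.
We have $U_j\otimes\mathrm{sgn}\cong U_{j-1}$. It follows that
$V|_{A_{n-1}}=U_j/pU_j$ is absolutely simple. Put $R=R(A_n,V)$.

The character of $S_n$ labeled by the hook $(j+1,1^j)$ reduces to
$\bigwedge^jD+\bigwedge^{j-1}D$, and both terms restrict to $V$. On $A_n$ the character
splits as $\chi^++\chi^-$. The $\chi^\pm$ have equal integer values except on the
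$n$-cycles, where their values are $(\varepsilon\pm\sqrt{\varepsilon n})/2$. Since
$n$-cycles are $p$-singular, both lift $V$. We get a surjection
$$R\longrightarrow W[t]/(t^2-\varepsilon n).$$
It remains to show that $R$ is generated by two elements as a $W$-module.

The module $U_j\oplus U_{j-1}=\bigwedge^jW^{n-1}$ is induced from a character of order $2$
of a Young subgroup. By Shapiro's lemma and Mackey's formula,
$\Ext^1_{A_{n-1}}(V,V)$ is a summand of a sum of groups $H^1(Y,\delta)$, with $Y$ a Young
subgroup and $\delta^2=1$. These vanish, because an alternating group has no quotient of
order $p\ge5$. So the universal lift $V_R$ restricts to $U_j\otimes R$ on $A_{n-1}$.

Let $M=\Ind_{A_n}^{S_n}V_R$, and let $J$ act by $+1$ and $-1$ on the two summands of this
induced module. Then
$$M|_{S_{n-1}}=(U_j\oplus U_{j-1})\otimes R,\qquad
M|_{S_{n-2}}=(U'_j\oplus U'_{j-1}\oplus U'_{j-1}\oplus U'_{j-2})\otimes R .$$
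The operator $J$ is defined over $W$, interchanges $U_j$ and $U_{j-1}$, and anticommutes
with odd permutations. The transposition $s=(n-1,n)$ commutes with $S_{n-2}$. So it acts
by signs on the two outer summands, and by a matrix
$\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ over $R$ on
the two middle ones.

Consider the Jucys--Murphy elements $X_i=\sum_{l<i}(l,i)$, which satisfy
$sX_n-X_{n-1}s=1$. The element $X_{n-1}$ acts on each of the four summands by a scalar in
$W$. The element $X_n$ acts by a scalar on $U_j\otimes R$ and on $U_{j-1}\otimes R$. The
relation on the outer summands shows that these two scalars lie in $W$. On the middle
summands it then gives $\alpha,\delta\in W$. From $s^2=1$ we get $\beta\gamma\in W$, and
from $JsJ=-s$ we get $\gamma\in W^\times\beta$. So $W+W\beta$ is a subring of $R$ over
which $M$ and $J$ are defined. It contains the traces of $V_R=\ker(J-1)$, and therefore it
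equals $R$.

If $m=2r$, then $\varepsilon=1$, and $X=(t+p^r)/2$ satisfies $X^2=p^rX$. This completes the
proof of Theorem \ref{thm:main3}.

\section{Appendix: Proof of Lemma \ref{lem:cover}}
\label{s:appendix}

The argument follows the usual analysis of transitive affine groups by means of
Guralnick's theorem; compare Byott \cite{By}, who treats solvable point stabilizers.

We use induction on $|\Omega|$. We may assume that $X\le\Sym(\Omega)$ and $|\Omega|>1$. Let
$Y$ be the given solvable group and $H$ a point stabilizer in $X$. If $XY$ is imprimitive,
we apply induction to the action of $X$ on the set of blocks, and then to the action of the
stabilizer of a block on that block. Otherwise $Y$ contains a regular elementary abelian
normal $r$-subgroup $B$ of $XY$. Replacing $Y$ by $B$ and repeating the argument, we may
assume that $X$ acts on $\Omega$ by affine maps and that $B$ is an irreducible $X$-module.
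If $X\cap B\ne1$, then $X=BH$ and $H$ is full. So suppose $X\cap B=1$. Then $X$ acts
faithfully on $B$.

Let $N$ be a minimal normal subgroup of $X$. Then $B^N=0$. Also $N$ fixes no point of
$\Omega$, so the affine action defines a non-zero $X$-invariant class in $H^1(N,B)$. Hence
$N$ is neither an $r$-group nor an $r'$-group, and $N=S_1\times\cdots\times S_m$ with each
$S_i$ isomorphic to a non-abelian simple group $S$. A non-trivial normal subgroup
centralizing $N$ would act semisimply and without invariants on $B$, and so on
$H^1(N,B)$. Therefore $C_X(N)=1$. In the same way, a simple $N$-module on which two of the
$S_i$ act non-trivially has trivial $H^1$. It follows that $B=\bigoplus_iB_i$, where only
$S_i$ acts non-trivially on $B_i$.

Accordingly $\Omega=\prod_i\Omega_i$, where $\Omega_i$ is an affine space under $B_i$ on
which only $S_i$ acts. Let $|B_i|=r^d$. All $N$-orbits have the same size, so all
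$S_i$-orbits on $\Omega_i$ have the same size $r^e>1$. The number $r^{m(d-e)}$ of
$N$-orbits divides $|X/N|$, which divides $|\Out(S)|^m\,m!$. Since the $r$-part of $m!$ is
less than $r^m$,
\begin{equation}
\label{eq:out}
r^{d-e}\ \text{ divides }\ |\Out(S)| .
\end{equation}

Thus $S\le\GL_d(r)$, and $S$ has a subgroup of index $r^e$. By Guralnick \cite{Gu}, one of
the following holds.
\begin{enumerate}
\item[(a)] $S=A_n$ with $n=r^e$. By (\ref{eq:out}), $d\le e+1$. For $n\ge9$ one has
$d\ge n-2$ \cite[Proposition 5.3.7]{KL}. So $n\in\{5,7,8\}$.
\item[(b)] $S=\PSL_n(q)$ with $q=\ell^f$ and $(q^n-1)/(q-1)=r^e$. Suppose $\ell^{nf}-1$ has
a primitive prime divisor. This must be $r$, so $r\equiv1\bmod nf$ and $r\nmid|\Out(S)|$.
Then $d=e$. But $S$ has an element of order $r^e$, which forces $d>r^{e-1}\ge e$. By
Zsigmondy's theorem we are left with $\PSL_2(8)$, and with $\PSL_2(\ell)$ where
$\ell=2^e-1$. In the latter case an element of order $\ell$ is conjugate to $(\ell-1)/2$ of
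its powers. So $(\ell-1)/2\le d\le e+1$, and $\ell=7$.
\item[(c)] $S$ is $\PSL_2(11)$, $M_{11}$ or $M_{23}$, and $r^e$ is $11$ or $23$. Then $d=1$,
which is impossible.
\item[(d)] $S=\mathrm{PSU}_4(2)$ and $r^e=27$.
\end{enumerate}

In all surviving cases, $|\Out(S)|\le3$ and $|S|$ has no prime factor larger than $7$. The
set of $N$-orbits is then a product of $m$ sets of size at most $3$, and $X$ normalizes the
product of their symmetric groups. By induction, $NH$ is full in $X$. Since $p\ge11$ does
not divide $|N|$, the group $H$ is full as well. This proves Lemma \ref{lem:cover}.

\end{document}
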